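\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lnot}{\mathcal{L}^0}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
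\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cm}{\mathbf{m}}
\DeclareMathOperator{\cs}{\mathbf{s}}
\DeclareMathOperator{\CM}{\mathbf{M}}

\begin{document}

\title[Dual representations of conditional cores]{Dual representations of conditional cores of random convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine when the conditional core of a random closed convex set
  in a separable Banach space equals the intersection of its
  conditional expectations under all absolutely continuous probability
  measures. Given a closed convex set $K$ measurable with respect to
  the conditioning $\sigma$-algebra, the equality holds for all random
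  closed convex subsets of $K$ if and only if, outside the conditional
  atoms, $K$ is weakly first countable and contains no plane. This
  gives the sharp form of a representation theorem of L\'epinette and
  Molchanov, which is not valid without restrictions. In Euclidean
  space, we identify the intersection for every random closed convex
  set. We also obtain a representation of the core that needs no
  restrictions, by combining changes of measure with random shears.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $X$ be an almost surely non-empty random closed convex set in a
separable Banach space $\XX$, defined on $(\Omega,\cF,\P)$, and let
$\cH$ be a sub-$\sigma$-algebra of $\cF$. L\'epinette and Molchanov
\cite{LM} associated with $X$ its best $\cH$-measurable approximations
from inside and from outside, the \emph{conditional core}
$\cm(X|\cH)$ and the \emph{conditional convex hull} $\CM(X|\cH)$. The
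generalised conditional expectation of $X$ lies between them. Their
sandwich theorem culminates in \cite[Th.~6.10]{LM}, which states that
both bounds are recovered by varying the probability measure. For the
core, this means that
\begin{equation}
  \label{eq:dual}
  \cm(X|\cH)=\bigcap_{\Q\ll\P}\E_\Q(X|\cH),
\end{equation}
where the intersection is understood in the essential sense.

Equality \eqref{eq:dual} is not true in general. Its proof relies on
\cite[Prop.~4.14]{LM}, where an inclusion in $X$ is deduced from
inequalities between support functions at $\cH$-measurable arguments
only. That such arguments may be insufficient is known. A random
half-space whose normal is non-atomic has the whole space as its
expectation \cite[Ex.~2.3]{MM}, see also \cite[Ex.~4.13]{LM}. Fissler
and Molchanov \cite[Sec.~5.2]{FM} accordingly distinguish the
conditional core in $\R^d$ from the set-valued conditional essential
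infimum, which contains it. The latter turns out to be the right-hand
side of \eqref{eq:dual}.

The earlier positive results known to us are sufficient conditions for
$X$ to be determined by the values of its support function at
deterministic arguments. They cover weakly compact sets
\cite[Th.~4.12]{LM}, weakly locally compact sets without lines
\cite[Ch.~III]{CV}, bounded sets in spaces with separable dual
\cite{HU}, and Hausdorff approximable sets \cite[Sec.~2.2]{MM}.

In this paper we give a condition that is both \emph{necessary and
sufficient}. Call a closed convex set \emph{tame} if it is first
countable in the weak topology and contains no two-dimensional affine
subspace. Let $K$ be any $\cH$-measurable random closed convex set.
The main result, Theorem~\ref{thr:main}, says that \eqref{eq:dual}
holds for all $X\subset K$ if and only if $K$ is almost surely tame on
the conditionally non-atomic part of $\Omega$. No compactness,
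boundedness or integrability is assumed, and nothing is required of
$\XX^*$.

For example, \eqref{eq:dual} holds for every random closed convex
subset of the positive cone of $\ell^1$, a case not covered by the
conditions above, while it can fail inside the positive cone of
$\ell^2$. When $K$ is a ball, the criterion becomes the separability
of $\XX^*$. This special case is close to the literature on set-valued
martingales, see \cite{HU,WX}, and we claim no priority for it.

Section~\ref{sec:random-sets} collects the necessary facts about
random sets. Section~\ref{sec:scalar-core} shows that the right-hand
side of \eqref{eq:dual} is the conditional core of a larger random
set, the envelope of $X$. In Euclidean space, the envelope is
described completely in terms of lineality spaces. This yields a
criterion for \eqref{eq:dual} to hold for all random translates of a
given set.

Section~\ref{sec:tame} contains the geometric part of the argument. In
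a tame set, countably many functionals separate a given point from all
closed convex subsets that miss it. In every other closed convex set,
we construct a random subset that almost surely misses some point,
although each fixed functional strictly separates them with
probability zero. Section~\ref{sec:main} deduces the main theorem from
this dichotomy.

Section~\ref{sec:general} gives representations valid for all $X$. For
the core, the change of measure has to be accompanied by a random
shear with conditional mean equal to the identity. For the convex
hull, equivalent measures suffice. Conditional atoms are discussed in
the appendix.

\section{Random sets and their conditional expectations}
\label{sec:random-sets}

\subsection{Selections and essential intersections}

Let $\XX$ be a separable real Banach space, and let $B$ and $B^*$ be
the closed unit balls of $\XX$ and $\XX^*$. The ball $B^*$ carries the
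weak$^*$ topology, in which it is compact and metrisable. For a
non-empty $C\subset\XX$, write $d(x,C)$ for the distance from $x$ to
$C$ and $h_C(u)=\sup_{x\in C}\la u,x\ra$ for the support function. If
$C$ is closed and convex, its \emph{lineality space} is
$\lin C=\{z:\,C+\R z=C\}$. A non-zero $z$ belongs to $\lin C$ as soon
as $C$ contains one line with direction $z$.

The probability space $(\Omega,\cF,\P)$ is complete and $\cH$ contains
all null events. The letter $\cG$ stands for either $\cF$ or $\cH$. A
\emph{$\cG$-measurable random closed set} is a closed-valued mapping,
possibly with empty values, whose graph belongs to
$\cG\otimes\cB(\XX)$. Denote by $\cC(\cG)$ the family of those which
are a.s. non-empty and convex. Relations between random objects are
understood almost surely.

We use the projection and selection theorems in the following form,
see \cite[Ch.~III]{CV}. If $S$ is a Polish space and
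$\Gamma\in\cG\otimes\cB(S)$, then the projection of $\Gamma$ on
$\Omega$ belongs to $\cG$, and on this projection there is a
$\cG$-measurable map with graph contained in $\Gamma$. Furthermore, on
the event where it is non-empty, a $\cG$-measurable random closed set
$Y$ is the closure of a sequence of its $\cG$-measurable selections (a
Castaing representation). Hence, to prove that $Y\subset Y'$ for a
random closed set $Y'$, it is enough to check that
\begin{equation}
  \label{eq:test}
  \gamma\in Y\ \text{on } G\quad\Longrightarrow\quad
  \gamma\in Y'\ \text{on } G
\end{equation}
for all $G\in\cG$ and all $\gamma$ from the family $\Lnot(\XX,\cG)$ of
$\cG$-measurable random elements.

The family $\Lnot(\XX^*,\cG)$ consists of the maps $\zeta$ such that
$\la\zeta,x\ra$ is $\cG$-measurable for each $x\in\XX$. For
$B^*$-valued maps, this is the Borel measurability. A Castaing
representation shows that $h_Y(\zeta)$ is $\cG$-measurable for such
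$\zeta$ and $Y\in\cC(\cG)$.

The conditional core $\cm(X|\cH)$ of a random closed set $X$ is its
largest $\cH$-measurable random closed subset. It exists by
\cite[Lemma~4.3]{LM}. By maximality, for $H\in\cH$ and
$\gamma\in\Lnot(\XX,\cH)$, we have $\gamma\in\cm(X|\cH)$ on $H$ if and
only if $\gamma\in X$ on $H$.

The lemmas of this section are known, and short proofs are included
for completeness.

\begin{lemma}
  \label{lem:ess}
  Each family $\{Y_i,i\in I\}$ of $\cG$-measurable random closed sets
  has a countable subfamily whose intersection is a.s. contained in
  $Y_i$ for each $i\in I$.
\end{lemma}
\begin{proof}
  Let $\{O_k,k\geq1\}$ be a base of the norm topology. Choose a
  countable $J\subset I$ such that, for each $k$, the union of the
  events $\{Y_j\cap O_k=\emptyset\}$ over $j\in J$ is their essential
  union over $I$. Fix $i\in I$. Almost surely, each $O_k$ that misses
  $Y_i$ also misses $\bigcap_{j\in J}Y_j$, which is the required
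  inclusion.
\end{proof}

The countable intersection from Lemma~\ref{lem:ess} is a.s. unique and
is called the \emph{essential intersection}. All uncountable
intersections of random sets below have this meaning. The next lemma
is a version of \cite[Th.~3.4]{LM}.

\begin{lemma}
  \label{lem:halfspaces}
  If $Y\in\cC(\cG)$, then there are $\zeta_k\in\Lnot(B^*,\cG)$,
  $k\geq1$, such that $h_Y(\zeta_k)<\infty$ and
  \[
    Y=\bigcap_{k\geq1}\{x:\;\la\zeta_k,x\ra\leq h_Y(\zeta_k)\}.
  \]
\end{lemma}
\begin{proof}
  By the Hahn--Banach theorem,
  $d(x,Y)=\max_{u\in B^*}(\la u,x\ra-h_Y(u))$. Let $\{x_k,k\geq1\}$ be
  dense in $\XX$, and select a $\cG$-measurable maximiser $\zeta_k$
  for $x=x_k$. The $1$-Lipschitz functions $d(x,Y)$ and
  $\sup_k(\la\zeta_k,x\ra-h_Y(\zeta_k))$ agree on a dense set, and so
  everywhere.
\end{proof}

\subsection{Changes of measure}

Let $\cQ$ be the family of probability measures $\Q\ll\P$ that agree
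with $\P$ on $\cH$, so that $Z=d\Q/d\P$ satisfies $\E(Z|\cH)=1$. Call
$\xi\in\Lnot(\XX,\cF)$ \emph{conditionally $\Q$-integrable} if
$\E(Z\|\xi\|\,|\cH)<\infty$. Then $\E_\Q(\xi|\cH)=\E(Z\xi|\cH)$ is
defined by splitting $\Omega$ into countably many events from $\cH$ on
which $Z\xi$ is integrable. This is the generalised conditional
expectation of \cite[App.~B]{LM}.

For $X\in\cC(\cF)$, let $\cQ_X$ consist of all $\Q\in\cQ$ such that
$X$ has a conditionally $\Q$-integrable selection. For $\Q\in\cQ_X$,
the conditional expectations of all such selections form a convex
$\cH$-decomposable family. Its closure in probability is the family of
all $\cH$-measurable selections of a set $\E_\Q(X|\cH)\in\cC(\cH)$,
see \cite[Th.~2.4, Def.~6.3]{LM}.

\begin{lemma}[see {\cite[Lemma~6.7]{LM}}]
  \label{lem:support}
  If $X\in\cC(\cF)$ and $\Q\in\cQ_X$, then
  \[
    h_{\E_\Q(X|\cH)}(\zeta)=\E_\Q(h_X(\zeta)|\cH),\quad
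    \zeta\in\Lnot(\XX^*,\cH).
  \]
\end{lemma}
\begin{proof}
  Each conditionally $\Q$-integrable selection $\xi$ satisfies
  \[
    \la\zeta,\E_\Q(\xi|\cH)\ra=\E_\Q(\la\zeta,\xi\ra|\cH)
    \leq\E_\Q(h_X(\zeta)|\cH),
  \]
  which gives one inequality. Fix such a selection $\xi_0$ and a
  Castaing representation $\{\xi_i,i\geq1\}$. The selections
  $\xi_i\one_{\|\xi_i\|\leq j}+\xi_0\one_{\|\xi_i\|>j}$, $i,j\geq1$,
  form a conditionally $\Q$-integrable Castaing representation.
  Enumerate them, and let $\eta_n$ maximise $\la\zeta,\cdot\ra$ among
  the first $n$. Then $\la\zeta,\eta_n\ra\uparrow h_X(\zeta)$, and
  monotone convergence gives the other inequality.
\end{proof}

For $A\in\cF$, let $H_A=\{\P(A|\cH)>0\}$. Up to null events, this is
the smallest event from $\cH$ that contains $A$. Given any selection
$\xi$ of $X$, define $\Q_A$ by
\begin{equation}
  \label{eq:QA}
  \frac{d\Q_A}{d\P}=\frac{W}{\E(W|\cH)},\qquad
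  W=\frac{\one_A+\one_{\Omega\setminus H_A}}{1+\|\xi\|}.
\end{equation}
Then $\xi$ is conditionally $\Q_A$-integrable, so that
$\Q_A\in\cQ_X$, and $\Q_A(A|\cH)=1$ on $H_A$.

\begin{remark}
  Nothing is lost by requiring that $\Q=\P$ on $\cH$. For a general
  density $Z$, conditional expectations are determined only on
  $\{\E(Z|\cH)>0\}$. They do not change there if $Z$ is replaced by
  $Z/\E(Z|\cH)$ on this event and by $d\Q_\Omega/d\P$ on its
  complement.
\end{remark}

\section{Scalar core}
\label{sec:scalar-core}

\subsection{Envelope of a random set}

\begin{definition}
  The \emph{scalar core} and the \emph{envelope} of $X\in\cC(\cF)$
  are, respectively, the essential intersections
  \[
    \cs(X|\cH)=\bigcap_{\Q\in\cQ_X}\E_\Q(X|\cH),\qquad
    \widehat X=\bigcap_{\zeta\in\Lnot(\XX^*,\cH)}
    \{x:\;\la\zeta,x\ra\leq h_X(\zeta)\}.
  \]
\end{definition}

Thus, \eqref{eq:dual} reads $\cm(X|\cH)=\cs(X|\cH)$. The envelope
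belongs to $\cC(\cF)$, contains $X$ and is monotone in $X$. The
envelope of $X-\xi$ is $\widehat X-\xi$ for each
$\xi\in\Lnot(\XX,\cF)$. By Lemma~\ref{lem:halfspaces},
$\widehat K=K$ for $K\in\cC(\cH)$. By Lemma~\ref{lem:ess},
$\xi\in\widehat X$ on an event $A$ if and only if, for each
$\zeta\in\Lnot(\XX^*,\cH)$, the inequality
$\la\zeta,\xi\ra\leq h_X(\zeta)$ holds a.s. on $A$.

\begin{proposition}
  \label{prop:envelope}
  For each $X\in\cC(\cF)$, we have $\cs(X|\cH)=\cm(\widehat X|\cH)$.
  In particular, $\cm(X|\cH)\subset\cs(X|\cH)$.
\end{proposition}
\begin{proof}
  We use \eqref{eq:test} with $H\in\cH$ and
  $\gamma\in\Lnot(\XX,\cH)$. Let $\gamma\in\widehat X$ on $H$, and let
  $\Q\in\cQ_X$. By Lemma~\ref{lem:support},
  $\la\zeta,\gamma\ra\leq h_{\E_\Q(X|\cH)}(\zeta)$ on $H$ for each
  $\zeta\in\Lnot(\XX^*,\cH)$. Lemma~\ref{lem:halfspaces} yields that
  $\gamma\in\E_\Q(X|\cH)$ on $H$. Hence, $\gamma\in\cs(X|\cH)$ on $H$.

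  Conversely, assume that
  $A=H\cap\{\la\zeta,\gamma\ra>h_X(\zeta)\}$ is non-null for some
  $\zeta\in\Lnot(\XX^*,\cH)$. Then
  $\E_{\Q_A}(h_X(\zeta)|\cH)<\la\zeta,\gamma\ra$ on the non-null event
  $H_A\subset H$, and so $\gamma\notin\E_{\Q_A}(X|\cH)$ there.
\end{proof}

It follows that $\cs(X|\cH)$ is the largest $\cH$-measurable random
closed convex set whose support function at each $\cH$-measurable
$\zeta$ is dominated by the conditional essential infimum of
$h_X(\zeta)$. In $\R^d$, this is the set-valued conditional essential
infimum from \cite{FM}.

\begin{corollary}
  \label{cor:translates}
  Equality \eqref{eq:dual} holds for all translates $X-\xi$ with
  $\xi\in\Lnot(\XX,\cF)$ if and only if $\widehat X=X$.
\end{corollary}
\begin{proof}
  Sufficiency follows from Proposition~\ref{prop:envelope}. For
  necessity, let $\xi$ be a selection of $\widehat X$. Then
  $0\in\cs(X-\xi|\cH)=\cm(X-\xi|\cH)$, whence $\xi\in X$.
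\end{proof}

\subsection{Random sets in Euclidean space}

We need the following elementary fact from convex analysis.

\begin{lemma}
  \label{lem:finite}
  Let $C\subset\R^d$ be non-empty, closed and convex, and let
  $x\notin C$. Then each dense subset of $(\lin C)^\perp$ contains a
  vector $a$ such that $h_C(a)<\la a,x\ra$.
\end{lemma}
\begin{proof}
  The set $C$ is an intersection of half-spaces with normals in the
  convex cone $D=\{a:\,h_C(a)<\infty\}$. Hence $D^\perp=\lin C$, and
  $D$ spans $(\lin C)^\perp$. The convex function
  $f(a)=h_C(a)-\la a,x\ra$ is negative at some $a_0\in D$. Moving
  slightly from $a_0$ towards a relative interior point of $D$, we
  obtain a relative interior point at which $f$ is negative. The
  restriction of $f$ to $(\lin C)^\perp$ is continuous at this point.
\end{proof}

A random linear subspace $L$ of $\R^d$ is said to be \emph{piecewise
$\cH$-measurable} if $\Omega$ is covered by countably many events
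$A_i\in\cF$ such that $L$ agrees on $A_i$ with an $\cH$-measurable
random linear subspace $L_i$. For trivial $\cH$, this means that $L$
has a discrete distribution.

\begin{theorem}
  \label{thr:euclid}
  Let $\XX=\R^d$ and $X\in\cC(\cF)$.
  \begin{enumerate}[(i)]
  \item The envelope $\widehat X$ is the smallest set from $\cC(\cF)$
    that contains $X$ and has a piecewise $\cH$-measurable lineality
    space. If $L$ denotes this space, then $\widehat X=\cl(X+L)$ and
    \[
      \bigcap_{\Q\in\cQ_X}\E_\Q(X|\cH)=\cm(\cl(X+L)|\cH).
    \]
  \item Equality \eqref{eq:dual} holds for all random translates of
    $X$ if and only if $\lin X$ is piecewise $\cH$-measurable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:ess}, $\widehat X$ is the intersection of the sets
  $\{x:\,\la\zeta_n,x\ra\leq h_X(\zeta_n)\}$ for a sequence of
  $\cH$-measurable $\zeta_n$. Thus,
  \[
    L=\lin\widehat X=\{\zeta_n:\,n\in N\}^\perp,\qquad
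    N=\{n:\,h_X(\zeta_n)<\infty\}.
  \]
  For a finite $J\subset\N$, let $A_J$ be the event that $J\subset N$
  and $\{\zeta_n:\,n\in J\}$ has the same span as
  $\{\zeta_n:\,n\in N\}$. These countably many events cover $\Omega$,
  and $L=\{\zeta_n:\,n\in J\}^\perp$ on $A_J$. So $L$ is piecewise
  $\cH$-measurable.

  Now let $Y\in\cC(\cF)$ have a piecewise $\cH$-measurable lineality
  space, equal to $L_i$ on $A_i$. The orthogonal projections
  $\zeta_{iq}$ of rational vectors $q$ on $L_i^\perp$ are
  $\cH$-measurable. By Lemma~\ref{lem:finite},
  \[
    Y=\bigcap_{i,q}\{x:\;\la\zeta_{iq},x\ra\leq h_Y(\zeta_{iq})\},
  \]
  so that $\widehat Y=Y$. If $Y\supset X$, then
  $Y=\widehat Y\supset\widehat X$, which proves minimality.

  The set $Y=\cl(X+L)$ lies between $X$ and $\widehat X$, and
  $L\subset\lin Y\subset\lin\widehat X=L$. By minimality,
  $Y=\widehat X$. The remaining statements follow from
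  Proposition~\ref{prop:envelope} and Corollary~\ref{cor:translates}.
\end{proof}

\begin{example}
  In models with proportional transaction costs, one considers
  $X=\xi-C$, where $\xi$ is a portfolio and $C$ is a random solvency
  cone, see \cite{KS}. The space $\lin C$ consists of the trades that
  can be reversed at no cost. By Theorem~\ref{thr:euclid},
  \eqref{eq:dual} holds for all portfolios exactly when this space is
  piecewise $\cH$-measurable. This is so under efficient friction,
  where $\lin C=\{0\}$. In a frictionless market with trivial $\cH$,
  it is so only if the relative prices have a discrete distribution.
\end{example}

\section{Tame convex sets}
\label{sec:tame}

\subsection{Countable separation}

In this section, $K$ is a deterministic non-empty closed convex subset
of $\XX$. Neighbourhoods in subsets of $\XX$ refer to the relative
weak topology.

\begin{definition}
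  The set $K$ is \emph{tame} if $\dim\lin K\leq1$ and each point of
  $K$ has a countable base of neighbourhoods in $K$.
\end{definition}

\begin{example}
  \label{ex:tame}
  (a) A closed convex set in $\R^d$ is tame if and only if it contains
  no plane. Weakly compact convex subsets of $\XX$ are weakly
  metrisable, and so tame.

  (b) The ball $B$ is tame if and only if $\XX^*$ is separable. This
  is classical. If $\XX^*$ is separable, then $B$ is weakly
  metrisable. Conversely, let $u_1,u_2,\dots$ be the functionals that
  define a countable base at the origin. Given $u\in\XX^*$ and
  $\eps>0$, there is an $n$ such that $|u|\leq\eps$ on
  $B\cap\bigcap_{i\leq n}\ker u_i$. By the Hahn--Banach theorem, $u$
  is within distance $\eps$ of the span of $u_1,\dots,u_n$.

  (c) The positive cone of $\ell^1$ is tame. It contains no line, and
  the weak and norm topologies agree on it, since
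  \[
    \|y-x\|=\sum_i(y_i-x_i)+2\sum_i(x_i-y_i)^+
  \]
  and $(x_i-y_i)^+\leq x_i$.

  (d) The positive cones of $c_0$ and of $\ell^p$, $1<p<\infty$, are
  not tame. Their unit vectors converge weakly to zero, so that all
  neighbourhoods of the origin are unbounded. A countable base would
  then produce an unbounded weakly convergent sequence.
\end{example}

The following separation property is related to the slicely countably
determined sets and points of \cite{AKMMS,LLMR}. The difference is
that here the set may be unbounded and the slices have to contain the
given point.

\begin{lemma}
  \label{lem:separation}
  If $K$ is tame and $x\in K$, then there is a countable set
  $D\subset B^*$ such that each non-empty closed convex $C\subset K$
  with $x\notin C$ satisfies $h_C(u)<\la u,x\ra$ for some $u\in D$.
\end{lemma}
\begin{proof}
  Assume that $x=0$. There are $u_1,u_2,\ldots\in\XX^*$ such that the
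  decreasing sets
  \[
    W_n=\{y\in K:\;|R_ny|<1/n\},\qquad
    R_ny=(\la u_1,y\ra,\dots,\la u_n,y\ra),
  \]
  form a base at the origin, where $|\cdot|$ is the Euclidean norm.
  Some $W_m$ is bounded, since otherwise there would be an unbounded
  weakly null sequence. If $y\in K$, then $y/(1+m|R_my|)\in W_m$.
  Thus, for a constant $c$,
  \begin{equation}
    \label{eq:coercive}
    \|y\|\leq c(1+|R_ny|),\quad y\in K,\ n\geq m.
  \end{equation}

  We claim that $K_n=\cl R_nK$ satisfies $\dim\lin K_n\leq1$ for
  $n\geq m$. Let $a\in\lin K_n$. For each $k\geq1$, choose
  $y_k^+,y_k^-\in K$ such that $|R_ny_k^\pm\mp ka|\leq1$. The point
  $w=(ly_k^++ky_l^-)/(k+l)$ belongs to $K$, and $|R_nw|\leq1$. By
  \eqref{eq:coercive},
  \[
    \Big\|\frac{y_k^+}{k}+\frac{y_l^-}{l}\Big\|
    \leq 2c\Big(\frac1k+\frac1l\Big),\quad k,l\geq1.
  \]
  Therefore, $y_k^+/k$ and $-y_k^-/k$ are Cauchy sequences with a
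  common limit $z$, and $R_nz=a$. Since $ty_k^\pm/k\in K$ for
  $0\leq t\leq k$, the set $K$ contains $\R z$. Hence
  $\lin K_n\subset R_n(\lin K)$, and the claim follows.

  For $n\geq m$, let $D_n$ be the union of a countable dense subset of
  $\R^n$ and a countable dense subset of $(\lin K_n)^\perp$. Let $C$
  be as in the statement. Being weakly closed, it misses $W_n$ for
  some $n\geq m$, and so $C_n=\cl R_nC$ does not contain the origin.
  Since $\lin C_n\subset\lin K_n$, the claim shows that $\lin C_n$ is
  either $\{0\}$ or $\lin K_n$. By Lemma~\ref{lem:finite},
  $h_C(R_n^*a)=h_{C_n}(a)<0$ for some $a\in D_n$. Thus, $D$ is
  obtained by normalising the non-zero elements of
  $\bigcup_{n\geq m}R_n^*D_n$.
\end{proof}

\subsection{Failure of separation}

Equip $[0,1)$ with the Lebesgue measure.

\begin{definition}
  A \emph{witness} for $K$ consists of a point $x$ and Borel functions
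  $y_n:[0,1)\to\XX$, $n\geq1$, such that
  \begin{itemize}
  \item[(W1)] $x\in K$, and $y_n(t)\in K$ for all $n$ and almost all
    $t$;
  \item[(W2)] $x\notin\cl\co\{y_n(t),n\geq1\}$ for almost all $t$;
  \item[(W3)] for each $u\in B^*$, we have
    $\sup_n\la u,y_n(t)-x\ra\geq0$ for almost all $t$.
  \end{itemize}
\end{definition}

The exceptional set in (W3) depends on $u$. First countability may
fail on a bounded part of $K$ or only because of unboundedness, and
these two cases need different constructions. The first one uses a
Cantor scheme in the dual ball, an idea that goes back to Stegall's
work on non-separable duals \cite{St}. Here the scheme is arranged so
that the points along a random branch are approximate martingale
differences.

\begin{lemma}
  \label{lem:bounded}
  Let $0\in K$. If the origin has no countable base of neighbourhoods
  in $K\cap B$, then $K$ has a witness.
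\end{lemma}
\begin{proof}
  Call $V\subset\XX^*$ \emph{small} if there is a countable family
  $\cW$ of neighbourhoods of the origin in $K\cap B$ such that each
  $v\in V$ is at most $1$ on some member of $\cW$. Subsets and
  countable unions of small sets are small. The whole of $\XX^*$ is
  not small, since otherwise the finite intersections of members of
  $\cW$ would form a base. Hence, $rB^*$ is not small for some $r>0$.

  Remove from $rB^*$ all its small relatively weak$^*$ open subsets.
  By the Lindel\"of property, the removed set is small. The remainder
  $F$ is therefore non-empty and weak$^*$ compact, and no non-empty
  relatively open $U\subset F$ is small.

  For such $U$, the origin belongs to the weak closure of
  \[
    S_U=\{y\in K\cap B:\;\la v,y\ra>1\ \text{for some } v\in U\},
  \]
  since otherwise a single neighbourhood would show that $U$ is small.
  By Mazur's theorem, $0\in\cl\co S_U$. Thus, for each $\delta>0$,
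  there are points $z_1,\dots,z_k\in K\cap B$, positive weights
  $p_1,\dots,p_k$ with sum one, and non-empty relatively open sets
  $U_1,\dots,U_k\subset F$ such that
  \begin{equation}
    \label{eq:split}
    \Big\|\sum_jp_jz_j\Big\|\leq\delta,\qquad
    \overline{U_j}\subset\{v\in U:\;\la v,z_j\ra>1\},
  \end{equation}
  where the bar denotes the weak$^*$ closure.

  Construct successively finer finite partitions $\cP_n$ of $[0,1)$
  into half-open intervals, each labelled by a non-empty relatively
  open subset of $F$. The only interval of $\cP_0$ has label $F$.
  Given an interval of $\cP_{n-1}$ with label $U$, apply
  \eqref{eq:split} with $\delta=2^{-n}$ and divide the interval in the
  proportions $p_1,\dots,p_k$. Label the $j$th part by $U_j$, and let
  $y_n=z_j$ on it. Then (W1) holds with $x=0$.

  For each $t$, the closures of the labels of the intervals containing
  $t$ form a decreasing sequence of non-empty compact sets. A point
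  $v$ of their intersection satisfies $\la v,y_n(t)\ra>1$ for all $n$,
  which gives (W2).

  Fix $u\in B^*$. The variable $\la u,y_n\ra$ is bounded by $1$ and is
  measurable with respect to $\cP_n$. Its conditional expectation
  given $\cP_{n-1}$ is at most $2^{-n}$ in absolute value. By the
  orthogonality of martingale differences,
  $N^{-1}\sum_{n\leq N}\la u,y_n\ra\to0$ in mean square, and so almost
  everywhere along a subsequence. These averages do not exceed
  $\sup_n\la u,y_n\ra$, whence (W3) holds.
\end{proof}

The second construction is a randomised form of Mazur's selection of a
basic sequence.

\begin{lemma}
  \label{lem:unbounded}
  Let $0\in K$. If the origin has a countable base of neighbourhoods
  in $K\cap B$, but not in $K$, then $K$ has a witness.
\end{lemma}
\begin{proof}
  Let $r\geq1$. Since $K\cap rB\subset r(K\cap B)$, the origin has a
  countable base in $K\cap rB$. As this is true for all $r\geq1$, no
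  neighbourhood of the origin in $K$ is bounded. By convexity, each of
  them contains a point of norm exactly $r$. The countable base in
  $K\cap rB$ now yields a weakly null sequence $\{z_j,j\geq1\}$ in $K$
  with $\|z_j\|=r$.

  For each finite-dimensional subspace $E$, such a sequence satisfies
  \begin{equation}
    \label{eq:far}
    \liminf_j d(z_j,E)\geq r/2.
  \end{equation}
  Indeed, let $\|z_j-e_j\|\leq\rho$ with $e_j\in E$ along a
  subsequence. We may assume that $e_j\to e$. Then $\|e\|\leq\rho$ by
  the weak lower semicontinuity of the norm, and so $r\leq2\rho$.

  We construct step functions $y_n:[0,1)\to K$ and
  $w_n:[0,1)\to\XX^*$ such that, for all $t$, all $k<n$ and all
  $u\in B^*$,
  \begin{gather}
    \la w_n(t),y_n(t)\ra=1,\qquad \|w_n(t)\|\leq2^{-n},
    \label{eq:a}\\
    \la w_n(t),y_k(t)\ra=0,\qquad
    |\la w_k(t),y_n(t)\ra|\leq2^{-k-1},\label{eq:b}\\
    \int_0^1|\la u,y_n(t)\ra|\,dt\leq2^{-n}.\label{eq:c}
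  \end{gather}
  At step $n$, let $E$ be the span of the finitely many values of
  $y_1,\dots,y_{n-1}$, and take the above sequence with
  $r=3\cdot2^n$. After discarding finitely many terms,
  $d(z_j,E)\geq2^n$ by \eqref{eq:far}, and
  $|\la w_k(t),z_j\ra|\leq2^{-k-1}$ for all $j$, $t$ and $k<n$. By the
  Hahn--Banach theorem, there are $v_j\in\XX^*$ that vanish on $E$ and
  satisfy $\la v_j,z_j\ra=1$ and $\|v_j\|\leq2^{-n}$.

  The functions $u\mapsto|\la u,z_j\ra|$ are continuous on $B^*$,
  uniformly bounded, and converge pointwise to zero. By the Riesz
  representation theorem and dominated convergence, they are weakly
  null in $C(B^*)$. Mazur's theorem provides finitely many weights
  $p_j\geq0$ with sum one such that
  $\sum_jp_j|\la u,z_j\ra|\leq2^{-n}$ for all $u\in B^*$. Divide
  $[0,1)$ into intervals of lengths $p_j$, and let $y_n=z_j$ and
  $w_n=v_j$ on the $j$th one. This completes step $n$.

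  By \eqref{eq:a} and \eqref{eq:b}, the functional
  $w(t)=\sum_kw_k(t)$ satisfies $\la w(t),y_n(t)\ra\geq1/2$ for all
  $n$, which gives (W2) with $x=0$. By \eqref{eq:c},
  $\la u,y_n(t)\ra\to0$ almost everywhere for each $u\in B^*$, which
  gives (W3).
\end{proof}

\begin{theorem}
  \label{thr:dichotomy}
  A non-empty closed convex set $K$ is tame if and only if it has no
  witness.
\end{theorem}
\begin{proof}
  Assume that a tame $K$ has a witness, and let $D$ be the set from
  Lemma~\ref{lem:separation} for its point $x$. For almost all $t$,
  the inequality in (W3) holds for all $u\in D$ simultaneously. Then
  $x\in\cl\co\{y_n(t),n\geq1\}$, contrary to (W2).

  If $K$ is not first countable at some point, translate this point to
  the origin and apply Lemma~\ref{lem:bounded} or
  Lemma~\ref{lem:unbounded}.

  Finally, assume that $K$ contains a plane. After a translation, the
  plane is spanned by $e_1$ and $e_2$. Let $x=0$ and
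  $y_n(t)=e_1+q_n(e_2-te_1)$, where $\{q_n,n\geq1\}$ enumerates the
  integers. The closed convex hull of these points is a line that
  misses the origin. If $u$ vanishes on the plane, then (W3) is
  trivial. Otherwise, $\la u,e_2-te_1\ra\neq0$ for all but at most one
  $t$, and then the supremum in (W3) is infinite.
\end{proof}

\section{Dual representation of the conditional core}
\label{sec:main}

\subsection{Characterisation theorem}

Let $\Omega_c$ be the conditionally non-atomic part of $\Omega$, see
Appendix~\ref{sec:atoms}. If $\cH$ is trivial and $\P$ is non-atomic,
then $\Omega_c=\Omega$.

\begin{theorem}
  \label{thr:main}
  Let $K\in\cC(\cH)$. Then $\{\omega:\,K(\omega)\text{ is tame}\}$
  belongs to $\cH$, and the following statements are equivalent.
  \begin{enumerate}[(i)]
  \item Each $X\in\cC(\cF)$ with $X\subset K$ satisfies
    \[
      \cm(X|\cH)=\bigcap_{\Q\in\cQ_X}\E_\Q(X|\cH).
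    \]
  \item For almost all $\omega\in\Omega_c$, the set $K(\omega)$ is
    first countable in the weak topology and contains no plane.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We may assume that all values of $K$ are non-empty, closed and
  convex.

  \textsl{Measurability.} Let $\Lambda$ be the Polish space of
  equivalence classes of Borel functions $[0,1)\to\XX$, with the
  metric $\int_0^1(\|y(t)-y'(t)\|\wedge1)\,dt$, and let
  $S=\XX\times\Lambda^{\N}$. Denote by $\Gamma$ the set of
  $(\omega,s)\in\Omega\times S$ such that $s=(x,y_1,y_2,\dots)$ is a
  witness for $K(\omega)$. We show that $\Gamma\in\cH\otimes\cB(S)$.

  Condition (W1) means that $d(x,K(\omega))$ and all integrals
  \[
    \int_0^1\big(d(y_n(t),K(\omega))\wedge1\big)\,dt
  \]
  vanish. These functions are $\cH$-measurable in $\omega$ and
  continuous in $s$, and so jointly measurable. Condition (W2) means
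  that
  \[
    \lim_{k\to\infty}\lim_{N\to\infty}\int_0^1
    \exp\big(-k\,d(x,\co\{y_1(t),\dots,y_N(t)\})\big)\,dt=0,
  \]
  and each of these integrals is continuous in $s$. For (W3), let
  \[
    \phi_N(u,s)=\int_0^1
    \Big[\Big(\max_{n\leq N}\la u,y_n(t)-x\ra\Big)^-\wedge1\Big]\,dt.
  \]
  Passing to almost everywhere convergent subsequences shows that
  $\phi_N$ is continuous on $B^*\times S$. It decreases in $N$, and
  (W3) means that $\phi_N(u,s)\to0$ for each $u\in B^*$. By Dini's
  theorem, this is equivalent to $\max_{u\in B^*}\phi_N(u,s)\to0$,
  which is a Borel condition on $s$.

  By Theorem~\ref{thr:dichotomy}, the projection of $\Gamma$ on
  $\Omega$ is $H_0=\{K\text{ is not tame}\}$. Thus, $H_0\in\cH$.

  \textsl{Necessity of (ii).} Assume that $A=H_0\cap\Omega_c$ is
  non-null, and write $\P_A=\P(\cdot|A)$. On $H_0$, select an
  $\cH$-measurable witness
  $(\gamma(\omega),y_1(\omega),y_2(\omega),\dots)$ for $K(\omega)$,
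  and extend it by zero. Each $y_n$ has an
  $\cH\otimes\cB([0,1))$-measurable version $y_n(\omega,t)$. To see
  this, approximate $y_n$ within distance $2^{-k}$ in $\Lambda$ by
  countably valued $\cH$-measurable maps. Their jointly measurable
  versions converge, for each $\omega$, at almost all $t$.

  By Lemma~\ref{lem:atoms}(ii), there is a random variable $\tau$ that
  is uniform on $[0,1)$ and independent of $\cH$ under $\P_A$. Let
  \[
    X(\omega)=
    \begin{cases}
      \cl\co\{y_n(\omega,\tau(\omega)),n\geq1\}, & \omega\in A,\\
      K(\omega), & \omega\notin A.
    \end{cases}
  \]
  Then $X\in\cC(\cF)$. Under $\P_A$, the law of
  $(\omega,\tau(\omega))$ on $\cH\otimes\cB([0,1))$ is a product
  measure. By Fubini's theorem, (W1) and (W2) yield that $X\subset K$
  and that $\gamma\notin X$ on $A$. In the same way, (W3) yields that
  $\la\zeta,\gamma\ra\leq h_X(\zeta)$ on $A$ for each
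  $\zeta\in\Lnot(\XX^*,\cH)$. On $H_0\setminus A$, this inequality
  holds because $\gamma\in K=X$. Hence $\gamma\in\widehat X$ on $H_0$,
  and so $\gamma\in\cs(X|\cH)$ on $H_0$ by
  Proposition~\ref{prop:envelope}. Since $\gamma\notin\cm(X|\cH)$ on
  $A$, statement (i) fails.

  \textsl{Sufficiency of (ii).} Let $X\subset K$, $H\in\cH$ and
  $\gamma\in\Lnot(\XX,\cH)$ be such that $\gamma\in\widehat X$ on $H$.
  By Proposition~\ref{prop:envelope} and \eqref{eq:test}, we have to
  show that $A=H\cap\{\gamma\notin X\}$ is null. Note that
  $\gamma\in\widehat K=K$ on $H$.

  By Lemma~\ref{lem:atoms}(i), on each $\cH$-atom the normals
  $\zeta_k$ from Lemma~\ref{lem:halfspaces}, applied to $X$, agree
  with $\cH$-measurable ones. Thus, $\widehat X=X$ outside $\Omega_c$,
  and so $A\subset\Omega_c$.

  Assume that $\P(A)>0$. Let $\{\xi_i,i\geq1\}$ be a Castaing
  representation of $X$, and let $\kappa(\omega,\cdot)$ be a regular
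  conditional distribution of $(\xi_i)_{i\geq1}\in\XX^{\N}$ given
  $\cH$ under $\P_A=\P(\cdot|A)$. For $z\in\XX^{\N}$, write
  $C_z=\cl\co\{z_i,i\geq1\}$. The set
  \[
    \{(\omega,z):\;C_z\subset K(\omega),\ \gamma(\omega)\notin C_z\}
  \]
  belongs to $\cH\otimes\cB(\XX^{\N})$, since the distance to $C_z$ is
  an infimum over rational convex combinations. By disintegration, its
  $\omega$-section has $\kappa(\omega,\cdot)$-measure one for
  $\P_A$-almost all $\omega$. Moreover, for $\P_A$-almost all
  $\omega$, the set $K(\omega)$ is tame and contains $\gamma(\omega)$.

  For any $\omega$ with these properties, Lemma~\ref{lem:separation}
  covers the section by countably many sets of the form
  $\{z:\,h_{C_z}(u)<\la u,\gamma(\omega)\ra\}$. Therefore,
  \[
    g(\omega,u)=\kappa\Big(\omega,
    \big\{z:\;\sup_i\la u,z_i-\gamma(\omega)\ra<0\big\}\Big)
  \]
  is positive for some $u\in B^*$. The function $g$ is
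  $\cH\otimes\cB(B^*)$-measurable. The selection theorem, applied to
  $\{g>0\}$, gives a $\zeta\in\Lnot(B^*,\cH)$ such that
  $g(\omega,\zeta(\omega))>0$ for $\P_A$-almost all $\omega$. By
  disintegration again,
  \[
    \P_A\{h_X(\zeta)<\la\zeta,\gamma\ra\}
    =\int g(\omega,\zeta(\omega))\,\P_A(d\omega)>0.
  \]
  This contradicts $\gamma\in\widehat X$ on $H$.
\end{proof}

\subsection{Consequences and examples}

Taking $K=\CM(X|\cH)$ and using Lemma~\ref{lem:ess} gives a condition
expressed in terms of $X$ alone.

\begin{corollary}
  If $X\in\cC(\cF)$ and $\CM(X|\cH)$ is a.s. tame on $\Omega_c$, then
  there are $\Q_n\in\cQ_X$, $n\geq1$, such that
  $\cm(X|\cH)=\bigcap_n\E_{\Q_n}(X|\cH)$.
\end{corollary}

\begin{corollary}
  \label{cor:spaces}
  Assume that $\P(\Omega_c)>0$. Then \eqref{eq:dual} holds
  \begin{enumerate}[(i)]
  \item for all $X\in\cC(\cF)$ if and only if $\dim\XX\leq1$;
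  \item for all a.s. bounded $X\in\cC(\cF)$ if and only if $\XX^*$ is
    separable;
  \item for all $X\in\cC(\cF)$ in the positive cone of $\ell^p$,
    $1\leq p<\infty$, if and only if $p=1$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  If $\XX^*$ is separable and $X$ is a.s. bounded, then $h_X$ is norm
  continuous. So a countable dense set of deterministic normals
  determines $X$, and $\widehat X=X$. All other implications follow
  from Theorem~\ref{thr:main} and Example~\ref{ex:tame}.
\end{proof}

The equality may fail for a uniformly bounded set with a non-empty
core.

\begin{example}
  \label{ex:l1}
  Let $\cH$ be trivial, let $e_0,e_1,\dots$ be the unit vectors in
  $\ell^1$, and let $\eps_1,\eps_2,\dots$ be independent symmetric
  signs. Consider
  \[
    X=\cl\co\{e_0,\eps_1e_1,\eps_2e_2,\dots\}.
  \]
  Each $x\in X$ satisfies $\|x\|=1$, $x_0\geq0$ and $\eps_nx_n\geq0$
  for all $n\geq1$, so that $\cm(X|\cH)=\{e_0\}$. On the other hand,
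  $h_X(u)\geq\max(u_0,0)$ a.s. for each $u\in\ell^\infty$. Thus,
  $\cs(X|\cH)$ contains the segment $[0,e_0]$. The coordinate
  functionals and their negatives show that it equals this segment.
\end{example}

\section{Representations for general random convex sets}
\label{sec:general}

\subsection{Random shears}

By Corollary~\ref{cor:spaces}(i), a representation of the core that is
valid for all $X$ needs more dual variables than scalar densities. It
turns out that rank-one perturbations of the identity are enough. The
argument rests on the use of support functions at $\cF$-measurable
arguments, which is due to \cite{LM}, see also \cite[Lemma~2.4]{MM}.
In $\R^d$, a similar role is played by the vector probability measures
of Hamel and Heyde \cite{HH}.

\begin{definition}
  A pair $(\Q,T)$ is \emph{admissible} for $X\in\cC(\cF)$ if
  $\Q\in\cQ_X$ and
  \[
    Tx=x+\la\theta,x\ra e,\quad x\in\XX,
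  \]
  where $e\in\XX$ is deterministic, $\theta\in\Lnot(\XX^*,\cF)$ has an
  essentially bounded norm, $\la\theta,e\ra=0$, and
  $\E_\Q(\la\theta,x\ra|\cH)=0$ for all $x\in\XX$.
\end{definition}

The \emph{shear} $T$ has the bounded inverse
$x\mapsto x-\la\theta,x\ra e$. Hence $TX\in\cC(\cF)$ and
$\cQ_{TX}=\cQ_X$. Uniform approximation by countably valued elements
shows that $\E_\Q(T\gamma|\cH)=\gamma$ for all
$\gamma\in\Lnot(\XX,\cH)$.

\begin{theorem}
  \label{thr:shears}
  For each $X\in\cC(\cF)$,
  \begin{equation}
    \label{eq:shears}
    \cm(X|\cH)=\bigcap_{(\Q,T)\ \mathrm{admissible}}\E_\Q(TX|\cH),
  \end{equation}
  and countably many pairs suffice. If $\XX^*$ is separable, then, for
  any $\eps>0$, the intersection may be restricted to the pairs with
  $\|T-I\|\leq\eps$, where $I$ is the identity operator.
\end{theorem}
\begin{proof}
  Let $H\in\cH$ and $\gamma\in\Lnot(\XX,\cH)$. Assume that
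  $\gamma\in X$ on $H$ and that $(\Q,T)$ is admissible. Replace
  $\gamma$ outside $H$ by a conditionally $\Q$-integrable selection of
  $X$. Then $T\gamma$ is a selection of $TX$ whose conditional
  expectation equals $\gamma$ on $H$. So the core is contained in the
  right-hand side of \eqref{eq:shears}.

  Now assume that $H\cap\{\gamma\notin X\}$ is non-null. By
  Lemma~\ref{lem:halfspaces}, there is a $\zeta\in\Lnot(B^*,\cF)$ such
  that $\la\zeta,\gamma\ra>h_X(\zeta)$ on a non-null part of $H$.
  Since $\zeta\neq0$ there, the event
  \[
    A=H\cap\{\la\zeta,\gamma\ra>h_X(\zeta),\ \la\zeta,e\ra\geq1\}
  \]
  is non-null for some $e$ from a countable dense subset of $\XX$. Let
  $\eta=\zeta/\la\zeta,e\ra$ on $A$ and $\eta=0$ elsewhere, so that
  $\eta\in B^*$. Let $\Q=\Q_A$ be given by \eqref{eq:QA}. The
  barycentre $\bar\eta\in\Lnot(B^*,\cH)$ of the regular conditional
  distribution of $\eta$ given $\cH$ under $\Q$ satisfies
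  \[
    \la\bar\eta,\gamma'\ra=\E_\Q(\la\eta,\gamma'\ra|\cH),\quad
    \gamma'\in\Lnot(\XX,\cH).
  \]
  Since $\Q(A|\cH)=1$ on $H_A$, we have $\la\bar\eta,e\ra=1$ on $H_A$.
  It follows that $\theta=(\eta-\bar\eta)\one_A$ defines an admissible
  pair $(\Q,T)$, and that
  $T^*\bar\eta=\bar\eta+\la\bar\eta,e\ra\theta=\eta$ on $A$. By
  Lemma~\ref{lem:support}, on $H_A$,
  \[
    h_{\E_\Q(TX|\cH)}(\bar\eta)=\E_\Q(h_X(\eta)|\cH)
    <\E_\Q(\la\eta,\gamma\ra|\cH)=\la\bar\eta,\gamma\ra.
  \]
  Thus, $\gamma\notin\E_\Q(TX|\cH)$ on the non-null event
  $H_A\subset H$. Now \eqref{eq:shears} follows from \eqref{eq:test},
  and the statement on countably many pairs from Lemma~\ref{lem:ess}.

  If $\XX^*$ is separable, first replace $A$ by a non-null part on
  which $\zeta/\la\zeta,e\ra$ stays in a fixed closed ball of radius
  $\eps/(2\|e\|)$. Then $\bar\eta$ belongs to the same ball on $H_A$,
  and $\|T-I\|=\|\theta\|\,\|e\|\leq\eps$.
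\end{proof}

\begin{remark}
  Small shears do not suffice in $\ell^1$. For $X$ from
  Example~\ref{ex:l1}, the set $Y=\cl(X+\frac12B)$ misses the origin,
  lies in $\frac32B$, and satisfies $h_Y(u)\geq\|u\|/2$ a.s. for each
  $u$. If $\|T-I\|\leq1/3$, then $h_{TY}(u)\geq0$ a.s., and so
  $0\in\E_\Q(TY|\cH)$ for all $\Q$.
\end{remark}

\subsection{Conditional convex hull}

Recall that $\CM(X|\cH)$ is the smallest set from $\cC(\cH)$ that
contains $X$. The part of \cite[Th.~6.10]{LM} which concerns this set
needs no geometric assumptions. We record it in a slightly stronger
form, with equivalent measures and without taking a convex hull.

\begin{proposition}
  Let $X\in\cC(\cF)$, and let $\Xi$ be the family of all
  $\E_\Q(\xi|\cH)$, where $\Q\in\cQ$ is equivalent to $\P$ and $\xi$
  is a conditionally $\Q$-integrable selection of $X$. Then the
  closure of $\Xi$ in probability is the family of all
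  $\cH$-measurable selections of $\CM(X|\cH)$.
\end{proposition}
\begin{proof}
  The family $\Xi$ is non-empty by \eqref{eq:QA} with $A=\Omega$. It
  is $\cH$-decomposable, since densities and selections can be pasted
  along events from $\cH$. It is convex, since
  $\lambda Z\xi+(1-\lambda)Z'\xi'$ is the product of the density
  $\lambda Z+(1-\lambda)Z'$ and a selection of $X$. By
  \cite[Th.~2.4]{LM}, the closure of $\Xi$ is the family of
  $\cH$-measurable selections of some $Y\in\cC(\cH)$. By
  Lemma~\ref{lem:halfspaces}, each set from $\cC(\cH)$ that contains
  $X$ contains all elements of $\Xi$, and so contains $Y$.

  It remains to show that $X\subset Y$. Otherwise,
  Lemma~\ref{lem:halfspaces} gives a selection $\xi$ of $X$ and a
  $\zeta\in\Lnot(B^*,\cH)$ with finite $h_Y(\zeta)$ such that
  $A=\{\la\zeta,\xi\ra>h_Y(\zeta)\}$ is non-null. Use this $\xi$ in
  \eqref{eq:QA}. The measures $(1-n^{-1})\Q_A+n^{-1}\Q_\Omega$ are
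  equivalent to $\P$, and letting $n\to\infty$ shows that
  $\gamma=\E_{\Q_A}(\xi|\cH)$ is a selection of $Y$. However,
  $\la\zeta,\gamma\ra>h_Y(\zeta)$ on $H_A$, which is a contradiction.
\end{proof}

\appendix

\section{Conditional atoms}
\label{sec:atoms}

An event $A\in\cF$ is an \emph{$\cH$-atom} if each measurable subset
of $A$ has the form $A\cap H$ with $H\in\cH$, see \cite{HN}.
Measurable subsets of $\cH$-atoms are again $\cH$-atoms. A maximal
disjoint family of non-null $\cH$-atoms is at most countable. The
complement $\Omega_c$ of its union contains no non-null $\cH$-atom,
and, up to a null event, does not depend on the chosen family. It is
called the \emph{conditionally non-atomic part} of $\Omega$.

\begin{lemma}
  \label{lem:atoms}
  \begin{enumerate}[(i)]
  \item On an $\cH$-atom, each $\cF$-measurable map with values in a
    Polish space agrees with an $\cH$-measurable one.
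  \item If $A\subset\Omega_c$ is a non-null event, then there is a
    random variable that is uniform on $[0,1)$ and independent of
    $\cH$ under $\P(\cdot|A)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) For indicators, this is the definition. It extends to
  $[0,1]$-valued maps by taking limits of simple functions, and to the
  general case by a Borel isomorphism with a Borel subset of $[0,1]$.

  (ii) By Maharam's lemma, see \cite[331B]{Fr}, each event $D$ that
  contains no non-null $\cH$-atom has a measurable subset $D'$ such
  that $\P(D'\cap H)=\P(D\cap H)/2$ for all $H\in\cH$. Apply this to
  $A$, then to both resulting halves, and so on. Under $\P(\cdot|A)$,
  the indicators of the successive choices are independent fair binary
  digits, jointly independent of $\cH$. They form the binary expansion
  of the required variable.
\end{proof}

\end{document}
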